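# Locally unsplit families of rational curves of anticanonical degree $n$ on projective manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a complex projective manifold of dimension $n\ge3$ with a locally unsplit dominating family of rational curves of anticanonical degree $n$, so that the variety of minimal rational tangents is a hypersurface. We assume nothing about the Picard number of $X$ or the singularities of this hypersurface. We prove that either $X$ is fibred in projective spaces over a curve, or $X$ contracts onto a finite quotient of a Fano variety $Z$ of index $n$, on which the curves become lines. If $Z$ is klt, as it is whenever $X$ is log Fano or $-K_X$ is nef, then $Z$ is an explicit weighted hypersurface of type $A$, $D$ or $E$.

## 1. Introduction

Let $X$ be a complex projective manifold of dimension $n$. An irreducible component $V$ of $\operatorname{RatCurves}^n(X)$ is a *locally unsplit dominating family* if the space $V_x$ of its curves through a general point $x$ is non-empty and proper. Every uniruled manifold carries such a family. The tangent directions at $x$ of its curves form the *variety of minimal rational tangents* (VMRT) $\mathcal C_x\subset\mathbb P^{n-1}$, whose dimension is the anticanonical degree of $V$ minus two.

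The largest possible degree is $n+1$, and this case was settled by Cho, Miyaoka and Shepherd-Barron.

**Theorem 1.1** ([CMSB02]). *A projective manifold of dimension $n$ with a locally unsplit dominating family of anticanonical degree $n+1$ is isomorphic to $\mathbb P^n$.*

This paper treats degree $n$, where $\mathcal C_x$ is a hypersurface. Miyaoka [Miy04] and Dedieu and Höring [DH17] characterized the quadric by bounding from below the degrees of all free curves, respectively of all rational curves. Hwang [Hwa13] described $X$ birationally when $\mathcal C_x$ is smooth and $n\ge4$. Casagrande and Druel [CD15] proved that a Fano manifold with such a family has Picard number at most $3$, and classified the extremal case. Their examples show that $\mathcal C_x$ can be singular, so Hwang's hypothesis is a real restriction.

Our first result needs no additional hypothesis. It says that the curves of the family are always lines.

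**Theorem 1.2.** *Let $X$ be a projective manifold of dimension $n\ge3$, and $V$ a locally unsplit dominating family of anticanonical degree $n$. Then $V_x$ is irreducible for general $x$, and one of the following holds.*

*(i) There is a morphism from $X$ onto a smooth curve with general fibre $\mathbb P^{n-1}$, and $V$ is the family of lines in the fibres.*

*(ii) There are a normal projective variety $Z$, a finite group $G$ acting on $Z$, a $G$-stable finite set $\Sigma\subset Z$, and a birational morphism $X\to Z/G$, such that:*

- *$Z^\circ:=Z\smallsetminus\Sigma$ is smooth and simply connected, $G$ acts freely on it, and $X\to Z/G$ is an isomorphism over $Z^\circ/G$;*
- *the class group of $Z$ is generated by an ample divisor $L$, and $-K_Z\sim nL$;*
- *the curves of $V$ through a general point are images of rational curves $C\subset Z^\circ$ with $L\cdot C=1$.*

For instance, if $\rho_X=1$ then $X=Z$, so $X$ is a quadric by [KO73].

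We next describe the varieties $Z$ that occur.

**Example 1.3.** Consider the Kleinian singularities $P_0(u_1,u_2,u_3)=0$, graded as follows.

| type | $(r_j)$ | weights $(a_1,a_2,a_3)$ | degree $d$ | $P_0$ |
|---|---|---|---|---|
| $A$ | $(r_1,r_2)$, $r_j\ge1$ | $(r_1,r_2,1)$ | $r_1+r_2$ | $u_1u_2+u_3^d$ |
| $D$ | $(2,2,r)$, $r\ge2$ | $(r+1,r,2)$ | $2r+2$ | $u_1^2+u_2^2u_3+u_3^{r+1}$ |
| $E_6$ | $(2,3,3)$ | $(6,4,3)$ | $12$ | $u_1^2+u_2^3+u_3^4$ |
| $E_7$ | $(2,3,4)$ | $(9,6,4)$ | $18$ | $u_1^2+u_2^3+u_2u_3^3$ |
| $E_8$ | $(2,3,5)$ | $(15,10,6)$ | $30$ | $u_1^2+u_2^3+u_3^5$ |

A *Kleinian hypersurface* is a quasi-smooth hypersurface of degree $d$
$$Z=\{P(u_1,u_2,u_3,z_1,\dots,z_{n-1})=0\}\subset\mathbb P(a_1,a_2,a_3,1^{n-1})$$
with $P(u,0)=P_0(u)$; for example $P=P_0+\sum z_i^d$. It has finitely many singular points, all lying in $\{z=0\}$, and $-K_Z=\mathcal O(n)$.

In type $A$, the case $(1,1)$ is the quadric and the case $r_1=1$ gives Hwang's examples. The varieties of [CD15] with $0<a<d$ contract onto the case $(a,d-a)$.

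**Proposition 1.4.** *Let $Z$ be a Kleinian hypersurface of dimension $n\ge3$, and $G$ a finite group acting on $Z$ freely outside a finite set. Let $X\to Z/G$ be a projective resolution that is an isomorphism outside a finite set. Then $X$ has a locally unsplit dominating family of anticanonical degree $n$, whose VMRT has degree $d!/(a_1!\,a_2!\,a_3!)$.*

Conversely, these are all the klt examples.

**Theorem 1.5.** *In case (ii) of Theorem 1.2, suppose that $Z$ is klt. Then $Z$ is a Kleinian hypersurface and $L=\mathcal O(1)$.*

*The hypothesis holds if $-(K_X+\Delta)$ is nef for some klt pair $(X,\Delta)$. In particular it holds if $X$ is Fano, log Fano, or has nef anticanonical class.*

We have not been able to decide whether $Z$ is always klt. This is the only point missing from a classification for all projective manifolds.

**1.6. Outline of the paper.** After fixing notation in section 2, we study in section 3 the curves obtained by smoothing $N$ members of $V$. We compactify them by spaces of based polynomial maps, analogous to the zastava spaces of [FM99]. An induction on $N$, using Grothendieck's connectedness theorem, shows that these curves can break through a general point only by splitting off a member of $V$. It also gives the irreducibility of $V_x$, for which earlier criteria are in [KK04]. In section 4 we construct $Z$.

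Section 5 goes in the opposite direction: for large $N$, every rational curve of $Z^\circ$ occurs in a degeneration of these smoothings. The proof is an analytic gluing, based on the substitution $\zeta=t^k$ familiar from approximate Riemann–Hilbert problems [FG92]. Related approximation theorems by rational curves appear in [Gou12], [HW26] and [St26]. We need a version that works on an open variety and stays in a prescribed component, and we prove it directly. Comparing sections 3 and 5 gives Theorem 1.2 in section 6.

In section 7 we show that klt points of $Z$ are quotient singularities. Here we use the recent theorem that klt Fano varieties contain free rational curves in their smooth locus [ZXu26], [CT26]. In section 8 we determine the local groups. In section 9 we prove Theorem 1.5 and Proposition 1.4.

## 2. Notations and preliminaries

Our references are [Kol96] for rational curves and [KM98] for singularities. We regard $V_x$ as the space of curves of $V$ with a marked point mapping to $x$. It is smooth for general $x$.

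**2.1. The setting.** Let $Z\subset\mathbb P^m$ be a projective variety of dimension $n\ge3$, and $\Sigma\subset Z$ a finite set, possibly empty, such that $Z^\circ=Z\smallsetminus\Sigma$ is smooth. Let $V$ be a locally unsplit dominating family on $Z^\circ$ of anticanonical degree $n$. We write $e$ for the degree of its curves in $\mathbb P^m$.

There is a dense open set $Z^g\subset Z^\circ$ such that every limit cycle of $V$ meeting $Z^g$ is a free curve of $V$, contained in $Z^\circ$. We call the points of $Z^g$ *good*. The free curves of $V$ through any given point of $Z^\circ$ sweep out a set of dimension at most $n-1$.

**2.2. Free curves.** We use the following standard facts.

- Every rational curve of $Z^\circ$ through a very general point is free.
- A general deformation of a free curve avoids a given subset of codimension $2$.
- A tree of free or constant curves is a smooth point of the stack of stable maps. Its nodes can be smoothed independently, and evaluation at a marked point is smooth there.
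- Let $M\to Z$ be a morphism from an irreducible variety, smooth along a subvariety $M'$ that dominates $Z$. Then $M'$ meets every irreducible component of a general fibre.

**2.3. Forms.** Let $\hat Z\subset\mathbb C^{m+1}$ be the affine cone over $Z$. Let $\hat\Sigma$ be the union of the vertex and the lines over $\Sigma$, and set $\hat Z^\circ=\hat Z\smallsetminus\hat\Sigma$.

A *form of degree $k$* is a polynomial map $f=\sum_{i\le k}f_it^i\colon\mathbb C\to\hat Z$, viewed as a binary form, so that $f(\infty)=f_k$. The group $GL_2$ acts on forms. A non-zero form defines a morphism $[f]\colon\mathbb P^1\to Z$. A point $t\in\mathbb P^1$ is *bad* for $f$ if $f(t)\in\hat\Sigma$, and $f$ is *regular* if it has no bad point.

Suppose that regular forms converge to $f\ne0$. Then any limit of their graphs in $\mathbb P^1\times Z$ consists of the graph of $[f]$ and of one *tail* for each zero $t$ of $f$. The tail is a connected cycle of rational curves in $\{t\}\times Z$. It passes through $[f](t)$, and its degree is the order of the zero.

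**2.4. The spaces $B_N$.** Let $\mathcal H_N\subset\operatorname{Hom}(\mathbb P^1,Z^\circ)$ be the union of the irreducible components containing smoothings of trees of $N$ free curves of $V$. For $N=0$ we take the constant maps. Let $\mathcal F_N$ be the closure of the set of regular forms $f$ of degree $Ne$ with $[f]\in\mathcal H_N$. It has pure dimension $Nn+n+1$.

For a very general point $x\in Z$, with a lift $\hat x\in\hat Z^\circ$, set
$$B_N=\{f\in\mathcal F_N\mid f(0)=\hat x\}.$$
It has pure dimension $Nn$, and regular forms are dense in it. Each of its components is stable under the reparametrizations fixing $0$, namely
$$f(t)\mapsto f(\lambda t)\qquad\text{and}\qquad f(t)\mapsto f^u(t):=(1+ut)^{Ne}f\big(t/(1+ut)\big).$$
By $GL_2$-invariance, statements about $B_N$ also apply with the base point at $\infty$ instead of $0$.

## 3. Degenerations of the smoothings of $V$

**Theorem 3.1.** *The following hold for every $N\ge0$.*

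*(A) Let $f^{(i)}\to f$ in $B_N$ and $t_i\to t_0$ in $\mathbb P^1$. Suppose that $f(t_0)=0$, that $f^{(i)}(t_i)\ne0$, and that $[f^{(i)}(t_i)]$ tends to a good point $y$. Then $f=(1-t/t_0)^eg$ with $g\in B_{N-1}$. If $g(t_0)\ne0$, then $[g(t_0)]$ and $y$ lie on a free curve of $V$.*

*(B) The set $\{f\in B_N\mid f(\infty)\in\hat\Sigma\}$ has dimension at most $(N-1)n$.*

*Proof.* Both statements are vacuous for $N=0$. We assume (B) for $N-1$ and prove (A) and (B) for $N$. After reparametrizing, we may take $t_i=t_0=\infty$ in (A).

**3.1.1.** Let $B$ be a component of $B_N$. Let $S$ be the normalization of the closure, in $B\times Z^g$, of the graph of $f\mapsto[f(\infty)]$. We denote points of $S$ by their images $(f,y)$. The set
$$D=\{f(\infty)=0\}\subset S$$
is the zero locus of a section of the pull-back of $\mathcal O_Z(-1)$.

The limits of graphs over a given point $(f,y)\in S$ form a complete family of cycles. This family is connected by Zariski's Main Theorem. If $(f,y)\in D$, then the tail over $\infty$ of each of these cycles contains $y$.

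Let $D^*\subset D$ be the set of points such that:

1. $f$, as a form of degree $(N-1)e$, is a regular element of $B_{N-1}$;
2. $y\ne[f](\infty)$;
3. for some limit cycle over this point, the tail is a curve of $V$.

Every component of $\mathcal H_N$ has in its closure unions $R\cup C$, with $R\in\mathcal H_{N-1}$ and $C\in V$ free. By 2.2, $D^*$ is non-empty.

**3.1.2.** *Every point $(f,y)\in D^*$ has a neighbourhood $U\subset S$ such that $U\cap D\subset D^*$ and all forms in $U\smallsetminus D$ are regular.*

Among the tails over $(f,y)$, being a curve of $V$ is a closed condition because $y$ is good. It is an open condition because such a curve is free. So all these tails are curves of $V$. In particular, the cycles over $(f,y)$ and over nearby points avoid $\Sigma$.

The limit tails are integral. Hence a nearby cycle has either no tail, or a single tail which is a curve of $V$. In the first case the form is regular. In the second case the horizontal part is close to $[f]$, so condition (2) forces the tail to lie over $\infty$. Since $[f]$ is free or constant, the horizontal part belongs to $\mathcal H_{N-1}$. This proves the claim.

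Consequently the closure $D'$ of $D^*$ is a union of components of $D$.

**3.1.3.** *We have $\dim(D'\smallsetminus D^*)\le(N-1)n$.*

Let $(f,y)\in D'$. Then $f\in B_{N-1}$, and we view $f$ as a form of degree $(N-1)e$. If $\infty$ is bad for $f$, then by induction $f$ depends on at most $(N-2)n$ parameters, and $y$ depends on at most $n$.

Otherwise, some tail over $\infty$ is a limit of curves of $V$ and contains $y$. So it is a free curve of $V$ joining $[f](\infty)$ to $y$, and (3) holds. For given $f$, the point $y$ then depends on at most $n-1$ parameters. If (1) fails, then $f$ has a finite bad point, so it depends on at most $(N-2)n+1$ parameters. If (2) fails, then $y$ is determined by $f\in B_{N-1}$. The bound follows in each case.

**3.1.4.** *We have $D=D'$, and $D^*$ is connected.*

Otherwise $D=D_1\cup D_2$, where the $D_i$ are non-empty unions of components and $D_1\cap D_2\subset D'\smallsetminus D^*$. By 3.1.3, this intersection has codimension at least $n\ge3$ in $S$.

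Grothendieck's connectedness theorem [Gro68, Exp. XIII] says that a principal divisor in the spectrum of a complete local domain is not disconnected by removing a closed set of codimension at least $3$ in that spectrum. Since $S$ is normal, its complete local rings are domains. Therefore $D_1\cap D_2=\emptyset$.

On the other hand, the action $f(t)\mapsto f(\lambda t)$ of $\mathbb C^*$ on $S$ extends to a morphism $\mathbb C\times S\to S$. The image of $\{0\}\times S$ is connected and contained in $D$. It meets both $D_1$ and $D_2$, because they are closed and $\mathbb C^*$-stable. This is a contradiction.

Statement (A) now follows from $D=D'$ and the description of $D'$ in 3.1.3.

**3.1.5.** Let $W\subset B$ be a component of the set in (B). Let $W'$ be the closure of $\{f^u\mid f\in W,\ u\in\mathbb C\}$. The form $f^u$ has a bad point at $-1/u$, and every element of $B_N$ has finitely many bad points. So $\dim W'=\dim W+1$.

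For general $u$, the point $[f^u(\infty)]=[f(1/u)]$ is good. Thus $W'$ is dominated by an irreducible $\mathbb C^*$-stable closed subset $\tilde W\subset S$ of the same dimension. Letting $\lambda\to0$, we see that $\tilde W$ meets $D$. Hence $\dim(\tilde W\cap D)=\dim W$. By 3.1.2, $\tilde W$ does not meet $D^*$. So $\dim W\le(N-1)n$ by 3.1.3. $\square$

**Remark 3.2.** Suppose that $f\in B_N$ vanishes to order $k$ at $t_0$, and that $y=[f](t_0)$ is good. We may apply (A) repeatedly, with constant sequences of forms and $t_i\to t_0$. We find that $e$ divides $k$, and that $f/(1-t/t_0)^k\in B_{N-k/e}$.

**Corollary 3.3.** *For general $x$, the space $V_x$ is irreducible.*

*Proof.* We may take $x$ very general. Let $C_1,C_2\in V_x$, and attach both curves to a constant component carrying a marked point. This is a smooth point of the space of pointed stable maps through $x$. It therefore determines a single component $B$ of $B_2$.

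Smooth only the node on $C_1$. We get a point $(f,y)$ of the corresponding set $D^*$, with $[f]$ close to $C_1$ in $V_x$. The same holds for $C_2$. Since $D^*$ is connected, $C_1$ and $C_2$ lie in the same connected component of the smooth space $V_x$. $\square$

The next lemma is of a standard type; compare [dJS06].

**Lemma 3.4.** *The space $\mathcal H_N$ is irreducible, and so is the general fibre of its evaluation map at $0$. Smoothings of trees of free curves from $\mathcal H_{N_1},\dots,\mathcal H_{N_k}$ belong to $\mathcal H_{\sum N_i}$. Covers of degree $k$ of free curves from $\mathcal H_N$ belong to $\mathcal H_{kN}$.*

*Proof.* Consider *bouquets*, that is, $N$ curves of $V_x$ attached to a constant marked component at a general point $x$. By Corollary 3.3, they form an irreducible family with irreducible fibres over $Z$. They lie in a unique component $M_N$ of the space of pointed stable maps. By 2.2, the general fibre of $M_N\to Z$ is irreducible.

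Now fix a dual graph, and consider trees of free curves from the $M_{N_i}$. They form an iterated fibre product of smooth maps with irreducible general fibres, hence an irreducible family. This family specializes to bouquets, so it lies in $M_{\sum N_i}$. Finally, covers of a free curve degenerate to trees of copies of that curve. $\square$

## 4. The contraction

Let $X$ and $V$ be as in Theorem 1.2. By Corollary 3.3, applied with $Z=X$ and $\Sigma=\emptyset$, the space $V_x$ is irreducible. Thus for general $x$ the union $Y_x$ of its curves is a prime divisor. Moreover, the class of every curve in $Y_x$ is a positive multiple of $[V]$; see [Kol96, IV.2.6.3 and II.4.21].

Let $Y$ be the numerical class of $Y_x$. By 2.1, a general $Y_x$ avoids any given point. So $Y$ is nef.

**4.1.** Suppose that $Y\cdot[V]=0$. Then two general divisors $Y_x$ are equal or disjoint, so they are the general fibres of a morphism onto a smooth curve. On such a fibre, $V$ gives a locally unsplit dominating family of anticanonical degree $n$. By Theorem 1.1 the fibre is $\mathbb P^{n-1}$, and we are in case (i).

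**4.2.** Suppose that $Y\cdot[V]>0$. Then $Y|_{Y_x}$ is ample, and two general divisors $Y_x$ meet. Thus two general points are joined by a chain of two free curves of $V$, and $X$ is rationally connected.

The general $Y_x$ are therefore linearly equivalent, and they span a big base point free system. Let $X\to X_0$ be the associated birational contraction. A contracted curve meeting $Y_x$ would lie in $Y_x$, where $Y$ is ample. So the image of the exceptional locus misses an ample divisor, and is finite.

Let $X^\circ\subset X_0$ be the complement of this finite set. It contains the general $Y_x$. Smoothing chains of two curves gives a dominant morphism $\mathbb P^1\times T\to X^\circ$, with $T$ smooth and connected, which contracts $\{0\}\times T$. The image of $\pi_1(\mathbb P^1\times T)$ is both trivial and of finite index. Hence $G:=\pi_1(X^\circ)$ is finite.

Let $Z^\circ\to X^\circ$ be the universal cover, and let $Z$ be the normalization of $X_0$ in it. The family $V$ lifts to a family on $Z^\circ$, again denoted by $V$, with the same spaces $V_x$. So we are in the setting of 2.1. The divisors $Y_z\subset Z^\circ$ are ample on $Z$, because the sum of the algebraically equivalent divisors $Y_{gz}$, for $g\in G$, is ample.

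*From now on $Z$ denotes this variety.* Since $Y_z$ is ample, the general member of $\mathcal H_2$ is very free, and it meets every divisor of $Z$.

## 5. Approximation by smoothings of $V$

Let $\mathbb D$ be the closed unit disc. Evaluation at $0$, on the very free locus of $\mathcal H_2$, is a smooth morphism to $Z^\circ$. The complement $T_2$ of its image has codimension at least $2$. Outside a proper closed subset $T_1\supset T_2$, it is a topological fibre bundle, with connected fibres by Lemma 3.4.

We call a continuous map $\omega\colon\mathbb D\to Z^\circ$ *admissible* if it avoids $T_2$ and $\omega^{-1}(T_1)$ is a finite set of interior points.

**Lemma 5.1.** *Let $\omega$ be admissible. Then there are an integer $N$, a very general point $x$, and a continuous family of very free curves $F_z\in\mathcal H_N$, for $z\in\mathbb D$, such that $F_z(0)=\omega(z)$ and $F_z(\infty)=x$.*

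*Proof.* We first lift $\omega$ to the very free locus of $\mathcal H_2$. Lift it on small discs around the points of $\omega^{-1}(T_1)$. Then lift it along arcs joining these discs into a contractible set, using the connectedness of the fibres. Homotopy lifting extends the lift to all of $\mathbb D$.

Precomposing with $\zeta\mapsto\zeta/(1+\zeta^2)$ gives very free curves in $\mathcal H_4$ that send both $0$ and $\infty$ to $\omega(z)$. Two-point evaluation is a submersion at very free curves. So for some $k$ there is a continuous family of very free curves joining $\omega(z)$ to $\omega(z')$, defined for $|z-z'|\le1/k$. We obtain a continuous family of chains through
$$\omega(z),\ \omega\big(\tfrac{k-1}kz\big),\ \dots,\ \omega(0).$$

Fix a one-parameter smoothing of the two-pointed source curve of these chains. On each chain, the pull-back of $T_Z$, twisted down at the two ends, has no $H^1$. So the space of maps from the fibres of the smoothing is smooth, at these chains, over the product of the parameter space and $Z\times Z$.

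By compactness, we can smooth all the chains continuously, keeping the first end fixed and moving the second to a very general point near $\omega(0)$. The smoothings lie in $\mathcal H_{4k}$ by Lemma 3.4. $\square$

**5.2. Flows.** Choose vector fields $\xi_1,\dots,\xi_l$ on $\hat Z$ that vanish on $\hat\Sigma$ and span the tangent bundle of $\hat Z^\circ$. For small $a\in\mathbb C^l$, let $\Phi(p,a)$ be the composition of their flows for the times $a_1,\dots,a_l$. It fixes $\hat\Sigma$, preserves $\hat Z^\circ$, and is a submersion in $a$ when $p\in\hat Z^\circ$.

**Proposition 5.3.** *Let $\hat\omega\colon\mathbb D\to\hat Z^\circ$ be real analytic, with admissible projection $\omega$. Write it as a holomorphic function $\hat\omega(z,\bar z)$ of two variables, and for $t$ near the unit circle set*
$$u_\sigma(t)=\hat\omega(\sigma t,\sigma/t).$$
*Let $M\ge0$. Then there are $r<1$, an integer $N$, a very general point $x$, and holomorphic maps*
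$$g_\sigma\colon\{r^2<|t|\le\infty\}\to Z^\circ,\qquad c_\sigma\colon\{|t|<r\}\to\mathbb C^l,$$
*depending holomorphically on $\sigma$ in a neighbourhood of $[0,1]$, such that:*

- *$g_\sigma(\infty)=x$, and $c_\sigma$ is as small as we wish;*
- *$g_\sigma(t)=[\Phi(u_\sigma(t),t^Mc_\sigma(t))]$ for $r^2<|t|<r$;*
- *$g_0$ extends to a member of $\mathcal H_N$.*

*Proof.* **5.3.1.** Take $F_z\in\mathcal H_{N_0}$ and $x$ from Lemma 5.1, and a chart $\kappa\colon(\mathbb C^n,0)\to(Z,x)$. Let $K=\{(z,\bar z)\mid z\in\mathbb D\}\subset\mathbb C^2$.

We claim that there is a holomorphic family $F(\mathbf z,a,b)\in\mathcal H_{N_0}$ of very free curves, defined near $K\times\{0\}\times\{0\}$ in $\mathbb C^2\times\mathbb C^l\times\mathbb C^n$, with
$$F(\mathbf z,a,b)(0)=[\Phi(\hat\omega(\mathbf z),a)],\qquad F(\mathbf z,a,b)(\infty)=\kappa(b).$$
Such a family is a section of a holomorphic submersion. The curves $F_z$ give a continuous section over $K$, and it extends to a neighbourhood of $K$. Over the real form $\mathbb R^2\times\mathbb R^l\times\mathbb R^n$ we approximate it by a real analytic section, and then we complexify.

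In the same way, choose a holomorphic complement to the kernel of the differential of $a\mapsto[\Phi(\hat\omega(\mathbf z),a)]$. The implicit function theorem gives functions $E$ and $E'$ of $(\mathbf z,a,b,\zeta)$, holomorphic near $\zeta=0$ and $\zeta=\infty$ respectively, such that
$$F(\zeta)=[\Phi(\hat\omega(\mathbf z),a+\zeta E)]\quad\text{near }0,\qquad F(\zeta)=\kappa(b+\zeta^{-1}E')\quad\text{near }\infty.$$

**5.3.2.** Let $A=\{r^2<|t|<r^{-2}\}$. Take $r$ so close to $1$ that $\mathbf z=(\sigma t,\sigma/t)$ stays in a compact part of the domain of these data, for $t\in A$ and $\sigma$ near $[0,1]$. For a large integer $k$, we look for $g_\sigma$ on $A$ in the form
$$g_\sigma(t)=F\big(\mathbf z,a(t),b(t)\big)(t^k),$$
where $a$ and $b$ are small bounded holomorphic functions on $A$.

For a bounded holomorphic function on the inner collar $\{r^2<|t|<r\}$, let $\Pi_{<M}$ be the part of its Laurent series with exponents less than $M$. For such a function on the outer collar $\{r^{-1}<|t|<r^{-2}\}$, let $\Pi_{\ge0}$ be the part with non-negative exponents. Both are bounded operators into the space of bounded holomorphic functions on $A$.

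Consider the system
$$a=-\Pi_{<M}\big(t^kE(\mathbf z,a,b,t^k)\big),\qquad b=-\Pi_{\ge0}\big(t^{-k}E'(\mathbf z,a,b,t^k)\big).$$
On a fixed small ball, the right-hand sides and their Lipschitz constants are $O(r^k)$. For large $k$ there is therefore a unique solution in this ball. It has size $O(r^k)$ and is holomorphic in $\sigma$.

On the outer collar, $b+t^{-k}E'$ has only negative exponents. So $g_\sigma$ extends to $\infty$, with value $x$. On the inner collar, $a+t^kE$ has only exponents at least $M$, and we write it as $t^Mc_\sigma$.

Finally, for $\sigma=0$ and $k\ge M$, the solution is $a=b=0$. So $g_0$ is a cover of degree $k$ of $F(0,0,0)$, and we take $N=kN_0$. $\square$

We will use two consequences. A *wedge* is a holomorphic germ $\varphi(t,\varepsilon)\colon(\mathbb C^2,0)\to\hat Z$ that maps a punctured neighbourhood of the origin into $\hat Z^\circ$.

**Corollary 5.4.** *Let $\varphi$ be a wedge and $M\ge0$. There are an integer $N$, a very general point $x$, and a holomorphic family $f_\varepsilon\in\mathcal F_N$ with $f_\varepsilon(\infty)=\hat x$, such that:*

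- *$f_\varepsilon(t)\in\hat Z^\circ$ for $(t,\varepsilon)\ne(0,0)$;*
- *up to multiplication by a unit, $f_\varepsilon(t)\equiv\varphi(t,\varepsilon)$ modulo $(t,\varepsilon)^M$.*

*Proof.* Replace $\varphi$ by $\Phi(\varphi,t^Ma+\varepsilon^Mb)$, for general small constants $a,b$. By Sard's theorem, and after shrinking, the punctured germ avoids $T_2$, and $\varphi(t,0)$ avoids $T_1$ for $t\ne0$. After rescaling, we may assume that this holds on a neighbourhood of the closed unit bidisc.

Again by Sard's theorem, for general small $\varepsilon_0\in\mathbb C$ the disc
$$\hat\omega(z)=\varphi\big(z,\varepsilon_0(1-|z|^2)\big)$$
has admissible projection. For this disc, $u_\sigma(t)=\varphi(\sigma t,\varepsilon_0(1-\sigma^2))$ is holomorphic in $t$ on the whole unit disc. Hence the formula of Proposition 5.3 extends $g_\sigma$ over $|t|<r$.

For $\sigma\ne1$ we obtain morphisms $\mathbb P^1\to Z^\circ$ through $x$. They are free, so they all lie in the component $\mathcal H_N$ containing $g_0$. Near $(t,\sigma)=(0,1)$, the family has the holomorphic lift $\Phi(u_\sigma,t^Mc_\sigma)$. It is therefore given by forms of degree $Ne$ that agree with this lift up to a unit. Take $\sigma t$ and $\varepsilon_0(1-\sigma^2)$ as the new coordinates $t$ and $\varepsilon$. $\square$

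**Corollary 5.5.** *Let $\alpha\colon(\mathbb C,0)\to\hat Z$ map a punctured disc into $\hat Z^\circ$. Suppose that the image of a small circle bounds a continuous disc $\hat\omega$ in $\hat Z^\circ$. Then for every $M$ there are an integer $N$ and a form $f$ of degree $Ne$ such that:*

- *$f$ has no bad point other than $0$, and $[f(\infty)]$ is very general;*
- *up to multiplication by a unit, $f\equiv\alpha$ modulo $t^M$.*

*If $\alpha=t^k\hat p$ with $p\in Z^\circ\smallsetminus T_1$, then $\omega$ is a sphere, and $[f]$ has class $N[V]-[\omega]$ in $H_2(Z^\circ,\mathbb Z)$.*

*Proof.* We may assume $M>\operatorname{ord}_0\alpha$. Perturb $\alpha$ by the flow as above, so that the circle avoids $T_1$, and rescale it to the unit circle. By transversality and approximation relative to the boundary, we may take $\hat\omega$ real analytic with admissible projection. Then $u_1=\alpha$, so $g_1$ extends over $|t|<r$ as $[\Phi(\alpha,t^Mc_1)]$.

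Cut $g_\sigma$ along a circle in the inner collar, and cap it with a small perturbation of the disc $z\mapsto\omega(\sigma z)$. The resulting spheres in $Z^\circ$ vary continuously with $\sigma$, so they all have class $N[V]$. The extension of $g_1$ is obtained from the last of them by replacing $\hat\omega$ with $\alpha$. Its degree is thus $Ne-\operatorname{ord}_0\alpha$, and the assertions follow. $\square$

## 6. The index of $Z$

*Proof of Theorem 1.2.* By section 4, it remains to compute the class group of $Z$.

**6.1.** *Let $R\colon\mathbb P^1\to Z^\circ$ be a morphism such that $R(\infty)$ is good. Then its class in $H_2(Z^\circ,\mathbb Z)$ is a multiple of $[V]$.*

We may assume that $R$ has degree $k>0$. Its homogeneous lift $\varphi\colon\mathbb C^2\to\hat Z$ is a wedge. Apply Corollary 5.4 with $M>k$. Then $f_0=t^kg$, where $g$ is regular and $[g(0)]=R(\infty)$. The curves $[f_\varepsilon]$ converge to the union of $[g]$ and $R$, so this union has class $N[V]$.

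By Remark 3.2, $e$ divides $k$ and $[g]\in\mathcal H_{N-k/e}$. Hence $R$ has class $(k/e)[V]$.

**6.2.** *The group $H_2(Z^\circ,\mathbb Z)$ is generated by $[V]$.*

Since $Z^\circ$ is simply connected, any class $\beta$ is represented by a disc whose boundary maps to a general point $p$. This disc lifts to $\hat Z^\circ$ with boundary values $t^k\hat p$, for some integer $k$. Replacing $\beta$ by $-\beta$ if needed, we may assume $k\ge0$. By Corollary 5.5, $N[V]-\beta$ is the class of a curve to which 6.1 applies.

**6.3.** The group $\operatorname{Cl}(Z)=\operatorname{Pic}(Z^\circ)$ is finitely generated, because $Z$ is rationally connected. By 6.2 and the Kummer sequence, a line bundle on $Z^\circ$ is a $k$-th power as soon as its degree on $V$ is divisible by $k$.

So a line bundle of degree $0$ on $V$ is infinitely divisible, hence trivial. Moreover $\mathcal O_Z(1)\sim eL$ for a divisor $L$ with $L\cdot[V]=1$. Thus $\operatorname{Cl}(Z)=\mathbb ZL$ and $-K_Z\sim nL$. $\square$

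## 7. Klt points of $Z$ are quotient singularities

We use the following theorem of Z. Xu; see also [CT26, Corollary 6.2].

**Theorem 7.1** ([ZXu26, Theorem 1.1]). *The smooth locus of a complex klt Fano variety contains a free rational curve.*

**Lemma 7.2.** *If $Z$ is klt at $w\in\Sigma$, then there is a holomorphic germ $\varphi\colon(\mathbb C^2,0)\to(Z,w)$ with $\varphi^{-1}(w)=\{0\}$.*

*Proof.* A Kollár component over $w$ defines a valuation whose graded ring $Q$ is finitely generated, with $C=\operatorname{Spec}Q$ klt [CXu14], [LX20]. Set $\bar C=\operatorname{Proj}Q[s_0,s_1]$, where $\deg s_i=1$. The action of $\mathbb C^*$ on the klt cone $C\times\mathbb C^2$ is free in codimension one. So $\bar C$ is a klt Fano variety.

By Theorem 7.1, there is a free curve in the smooth locus of $\bar C$. We may assume that it avoids $\{s_0=s_1=0\}$ and $\{Q_{>0}=0\}$. It then lifts to the cone, and gives a map $\varphi_0\colon\mathbb C^2\smallsetminus0\to C_{\rm reg}\smallsetminus0$, homogeneous of some degree $\ell>0$. The bundle $\varphi_0^*T_C$ descends to a bundle $\mathcal T$ on $\mathbb P^1$. It is nef, because it is a direct summand of an extension of the pull-back of $T_{\bar C}$ by $\mathcal O$.

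Consider the $\mathbb C^*$-equivariant degeneration of $(Z,w)$ to $C$, after a base change of order $\ell$. It is smooth along the image of $\varphi_0$. We extend $\varphi_0$ equivariantly, order by order in the parameter. The obstructions lie in the groups $H^1(\mathbb P^1,\mathcal T(j))$ for $j\ge1$, which vanish.

Setting the parameter equal to $1$ gives a formal germ $(\mathbb C^2,0)\to(Z,w)$. Under it, a function of valuation $k$ pulls back to the pull-back of its initial form by $\varphi_0$, plus terms of degree greater than $k\ell$. By Artin approximation, there is a convergent germ with the same property for lifts of a set of generators of $Q$. Since $\varphi_0$ avoids the vertex, the origin is isolated in the preimage of $w$. $\square$

**Proposition 7.3.** *If $Z$ is klt at $w\in\Sigma$, then $w$ is smooth or a quotient singularity.*

*Proof.* We will trivialize the tangent bundle on a finite cover, using the velocities of curves passing near $w$.

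**7.3.1.** Lift the germ of Lemma 7.2 to a wedge in $\hat Z\smallsetminus0$, and apply Corollary 5.4. Let $\mathcal M$ be the variety of morphisms $\mathbb P^1\to Z$ given by the forms in $\mathcal F_N$ without zeros. It has dimension $(N+1)n$. We obtain $f_0\in\mathcal M$ with $f_0(0)=w$ and $f_0(\infty)=x$.

By Theorem 3.1(B), the fibre of $(\mathrm{ev}_0,\mathrm{ev}_\infty)$ through $f_0$ has dimension at most $k:=(N-1)n$. Choose general points $t_1,\dots,t_k\in\mathbb P^1$ and general ratios $h_1,\dots,h_k$ of linear forms. Set $\pi(f)=(h_i(f(t_i)))_i$. Then
$$\Psi=(\mathrm{ev}_0,\mathrm{ev}_\infty,\pi)\colon\mathcal M\dashrightarrow Z\times Z\times\mathbb C^k$$
is quasi-finite at $f_0$. So it restricts to a finite surjective map from a small neighbourhood $\mathcal U$ of $f_0$ onto a product $U\times U'\times U''$, where $U'$ is a coordinate ball around $x$.

For general $(p,c)\in U\times U''$, let $\mathcal U_{p,c}$ be the preimage of $\{p\}\times U'\times\{c\}$. Define
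$$\delta\colon\mathcal U_{p,c}\to T_{Z,p},\qquad f\mapsto f'(0).$$

**7.3.2.** Let $\Omega$ generate $\mathcal O(\mu K_Z)$ near $w$, for some $\mu>0$. It defines a Lebesgue measure on each $T_{Z,p}$. *We claim that the image of $\delta$ has volume bounded below, independently of $(p,c)$.*

A general $f\in\mathcal U_{p,c}$ maps into $Z^\circ$, and $\Psi$ is étale at $f$. Let $\mathcal E\subset f^*T_Z$ be the subsheaf defined by the conditions $dh_i(s(t_i))=0$. It has degree $n$, and $H^0(\mathcal E(-2))=0$. So the bundle $\mathcal E(-[0])$ is trivial.

The sections of this trivial bundle form the tangent space of $\mathcal U_{p,c}$ at $f$. The differentials of $\delta$ and $\mathrm{ev}_\infty$ are the evaluations at $0$ and $\infty$. Hence the ratio of their Jacobians is the canonical isomorphism between the fibres at $\infty$ and $0$ of the trivial line bundle
$$\det\mathcal E(-[0])=f^*\mathcal O(-K_Z)\otimes\mathcal O\Big(-n[0]-\sum[t_i]\Big).$$

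The $\mu$-th power of the right-hand side makes sense for all $f\in\mathcal M$, including $f_0$. It is a holomorphic family of trivial line bundles. So the ratio of the Jacobians, measured with $\Omega$ and the coordinates of $U'$, is bounded away from zero near $f_0$.

Now $\mathrm{ev}_\infty$ maps $\mathcal U_{p,c}$ onto $U'$. By algebraicity, the fibres of $\delta$ have a bounded number of isolated points. The claim follows from the change of variables formula.

**7.3.3.** By Cramer's rule, a set of vectors whose determinants are all small has small volume. So there is $\eta>0$ such that, for points $p$ arbitrarily close to $w$, we can find $f_1,\dots,f_n\in\mathcal U$ with $f_i(0)=p$ and $|J|\ge\eta$, where
$$J=\Omega\big((f_1'(0)\wedge\dots\wedge f_n'(0))^{\otimes\mu}\big).$$
Applying 7.3.2 to a smaller neighbourhood, we may take the $f_i$ in a fixed compact subset of $\mathcal U$.

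Form the $n$-fold fibre product of $\mathrm{ev}_0\colon\mathcal U\to U$. Let $\mathcal N$ be the normalization of the union of its components that do not lie over $w$. The fibres of $\mathrm{ev}_0$ have dimension at most $Nn$. Therefore $\mathcal N$ has pure dimension $n+n^2N$, and its fibre over $w$ has codimension at least $n$.

Thus $J$ extends holomorphically to $\mathcal N$, and it is non-zero at some point $q$ over $w$. Cut $\mathcal N$ by $n^2N$ general hypersurfaces through $q$, take a component, and pass to a Galois closure. We get a finite Galois cover $(T,q)\to(Z,w)$ of normal germs such that the pull-back of $T_Z$ to $T\smallsetminus q$ is trivial.

**7.3.4.** The action of the Galois group on this trivial bundle extends over $q$. By averaging, the bundle is equivariantly isomorphic to $T\times\mathbb C^n$, for a linear representation $\rho$. The stabilizer of a point of $T\smallsetminus q$ acts trivially on the fibre at that point, so it lies in $\ker\rho$.

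Therefore $T/\ker\rho\to Z$ is étale outside the closed point, and $T/\ker\rho$ has free tangent sheaf. The Zariski–Lipman conjecture holds for normal isolated singularities of dimension at least $3$ [vSS85]. So $T/\ker\rho$ is smooth. $\square$

## 8. The local groups

In this section $Z$ is klt, so it has only quotient singularities. We first extend part of Theorem 3.1(A) to forms that need not pass through a general point.

**Lemma 8.1.** *Let $\varphi(t,\varepsilon)$ be an algebraic germ with values in $\hat Z$, such that $\varphi^{-1}(0)=\{0\}$ and $\varphi^{-1}(\hat\Sigma)\subset\{\varepsilon=0\}$. After replacing $\varepsilon$ by a power, $\varphi$ can be approximated to any order by wedges.*

*Proof.* Let $\mathcal P$ be the frame bundle of the orbifold $\hat Z\smallsetminus0$. It is a smooth variety, affine over $\hat Z\smallsetminus0$. Hence it is open in an affine variety $\bar{\mathcal P}$ mapping to $\hat Z$.

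After replacing $\varepsilon$ by a power, $\varphi$ maps the punctured surface to the orbifold. An algebraic vector bundle on a punctured smooth surface is trivial near the puncture. So $\varphi$ lifts to $\mathcal P$, and the lift extends to a germ with values in $\bar{\mathcal P}$.

Perturb this germ by flows on $\bar{\mathcal P}$, as in the proof of Corollary 5.4. The preimage of $\hat\Sigma$ in $\mathcal P$ has codimension $n\ge3$, so a general perturbation avoids it outside the origin. $\square$

**Lemma 8.2.** *(1) Let $f^{(i)}\to f\ne0$ in $\mathcal F_N$, and let $t_0\in\mathbb C$. Suppose that $f(t_0)=0$, and that the points $[f^{(i)}(t_0)]$ are defined and tend to a good point $y$. Then $f=(t-t_0)^eg$, where $g(t_0)\notin\hat\Sigma\smallsetminus0$.*

*(2) Every polynomial map $p\colon\mathbb C\to\hat Z^\circ$ belongs to some $\mathcal F_N$.*

*Proof.* (1) We may assume $t_0=0$. Choose an algebraic curve $f_\varepsilon$ in $\mathcal F_N$, with $f_0=f$, with $f_\varepsilon$ regular for $\varepsilon\ne0$, and with $[f_\varepsilon(0)]\to y$. By Lemma 8.1 and Corollary 5.4, we can approximate it to high order by a family based at a very general point. This preserves $y$, the order of $f$ at $0$, and its leading coefficient up to a scalar. Now apply Theorem 3.1(A).

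(2) We may assume that $p$ has degree $k>0$. Approximate $\varphi=\varepsilon^kp(t/\varepsilon)$ in the same way, with $\varepsilon$ replaced by $\varepsilon^\nu$. For the resulting family, the forms $\varepsilon^{-k\nu}f_\varepsilon(\varepsilon^\nu t)\in\mathcal F_N$ converge to a non-zero multiple of $p$. $\square$

This lets us strengthen Theorem 3.1(B).

**Proposition 8.3.** *For all $N\ge0$ and $j\ge1$, the set*
$$W_{N,j}=\{f\in B_N\mid\deg f\le je,\ f_{je}\in\hat\Sigma\}$$
*has dimension at most $(j-1)n$.*

*Proof.* **8.3.1.** Suppose that $f\in W_{N,1}$ has degree $k>0$. As $\eta\to0$, the forms $\eta^kf(t/\eta)$ tend to $f_kt^k$, and their value at $0$ lies over $x$. By Lemma 8.2(1), $k=e$ and $f_e\notin\hat\Sigma$, a contradiction. So $W_{N,1}$ is a point.

**8.3.2.** Let $j\ge2$, and argue by induction on $j$. Let $W$ be a component of $W_{N,j}$. We may assume $\dim W>n$. Fix a linear form $\ell$ with $\ell(\hat x)\ne0$. Let $\mathcal W$ be the normalization of the closure of
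$$\{(f,u,y)\mid y=[f(1/u)]\}\quad\text{in}\quad W\times\mathbb C\times\big(Z^g\cap\{\ell\ne0\}\big).$$
The group $\mathbb C^*$ acts on $\mathcal W$ by $(f(t),u)\mapsto(f(\lambda t),\lambda u)$. The limits for $\lambda\to0$ exist, and they form a set of dimension at most $n$.

Consider the invariant rational map that sends $(f,u,y)$ to the polynomial
$$p(t)=f(t/u)/\ell(f(1/u)).$$
It determines $(f,u)$ up to the action, so its image has dimension $\dim W>n$. If it were regular, it would factor through the set of limits. Hence it has a pole along a prime divisor $\mathcal D\subset\mathcal W$, and $\dim\mathcal D=\dim W$.

Let $(f,u,y)$ be a general point of $\mathcal D$. As we approach it, $p/\|p\|$ accumulates at a non-zero polynomial $q\in\mathcal F_N$. We have $\deg q\le je$, $q_{je}\in\hat\Sigma$ and $q(1)=0$. By Lemma 8.2(1), $(1-t)^e$ divides $q$.

**8.3.3.** Suppose that $u\ne0$. Then $q$ is proportional to $f(t/u)$. By Theorem 3.1(A), $f=(1-ut)^eg$ with $g\in W_{N-1,j-1}$.

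If $g(1/u)=0$, then $g$ determines $u$ up to finitely many choices. Otherwise, $y$ lies on a free curve of $V$ through $[g(1/u)]$. In both cases, for given $g$, the pair $(u,y)$ depends on at most $n$ parameters. So $\dim\mathcal D\le(j-2)n+n$.

**8.3.4.** Suppose that $u=0$. Let $k=\operatorname{ord}_0q$, so that $k\le(j-1)e$. At nearby points of $\mathcal W$, the coefficients $f_i$ equal $u^ip_i$ up to a common scalar. So in the limit $\deg f\le k$, and $f_k$ is a multiple of $q_k$.

If $k=(j-1)e$, then $q=t^k(1-t)^eq_k$, and $q_k=\pm q_{je}\in\hat\Sigma$. Thus in every case $f\in W_{N,j-1}$. Again $\dim\mathcal D\le(j-2)n+n$. $\square$

**Proposition 8.4.** *Near each singular point $w$, the pair $(Z,L)$ is analytically isomorphic to $(\mathbb P(1^n,r),\mathcal O(1))$ near its vertex, for some $r\ge2$.*

*Proof.* Write $(Z,w)=(\mathbb C^n,0)/\Gamma$, where $\Gamma$ acts linearly and freely outside $0$. Let $R=\bigoplus_{k\ge0}H^0(Z,kL)$. Over a neighbourhood of $w$, the punctured cone $\operatorname{Spec}R\smallsetminus0$ is $(\mathbb C^n\times\mathbb C^*)/\Gamma$, where $\Gamma$ acts on the last factor by a character $\chi$. Over $Z^\circ$ the punctured cone is simply connected, because $Z^\circ$ is simply connected and $L\cdot[V]=1$.

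Let $\gamma\in\Gamma$ be non-trivial. Diagonalize it, with eigenvalues $\exp(2\pi i\alpha_k)$, where $0<\alpha_k<1$. Write $\chi(\gamma)=\exp(2\pi i\lambda)$, with $0\le\lambda<1$. Then
$$t\mapsto(t^{\alpha_1},\dots,t^{\alpha_n},t^\lambda)$$
defines an arc in $\operatorname{Spec}R$. Its image in $\hat Z$ has order $\lambda e$ at $0$, and it satisfies the hypothesis of Corollary 5.5. We obtain a form $f$ of degree $je$, for some $j$, that approximates it to high order.

The curve $[f]$ is an orbifold map from $\mathbb P^1$, with a single orbifold point $0$ of monodromy $\gamma$. Its $L$-degree is $j-\lambda$. By orbifold Riemann–Roch, its deformations sending $\infty$ to $x$ form a space of dimension at least
$$n(j-\lambda)-\sum\alpha_k.$$

After exchanging $0$ and $\infty$, the small deformations give polynomial maps $\mathbb C\to\hat Z^\circ$ of degree $(j-\lambda)e$, with leading coefficient in $\hat\Sigma$. By Lemma 8.2(2), they lie in the countable union $\bigcup_NW_{N,j}$. Proposition 8.3 therefore gives
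$$n\lambda+\sum\alpha_k\ge n.$$

In particular $\lambda\ne0$. So $\chi$ is injective, and $\Gamma$ is cyclic, of order $r$ say. Take $\gamma$ with $\lambda=1/r$. Since every $\alpha_k$ is at most $1-1/r$, the inequality forces $\alpha_k=1-1/r$ for all $k$. Thus $\Gamma$ acts on $\mathbb C^n$ by the scalars $\chi^{-1}$, as claimed. $\square$

## 9. Kleinian hypersurfaces

*Proof of Theorem 1.5.* **9.1.** Suppose first that $(X,\Delta)$ is klt and $-(K_X+\Delta)$ is nef. The variety $Z/G$ is $\mathbb Q$-factorial by Theorem 1.2. Let $\pi\colon X\to Z/G$ be the contraction. By the negativity lemma,
$$K_X+\Delta\ge\pi^*(K_{Z/G}+\pi_*\Delta).$$
So $Z/G$ is klt, and hence so is $Z$.

**9.2.** Assume now that $Z$ is klt. Let $w_1,\dots,w_s$ be its singular points, of orders $r_1,\dots,r_s$. If $s=0$, then $Z$ is a quadric by [KO73]. So assume $s\ge1$.

The corrections to Riemann–Roch at isolated quotient singularities are local. By Proposition 8.4, the function
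$$\chi(Z,kL)-\sum_j\chi\big(\mathbb P(1^n,r_j),\mathcal O(k)\big)$$
is therefore a polynomial in $k$ of degree at most $n$. By Kawamata–Viehweg vanishing and Serre duality, it vanishes for $-n<k<0$, equals $1-s$ at $k=0$, and equals $(-1)^n$ at $k=-n$. So it is $(1-s)\binom{k+n}n+\binom{k+n-1}n$. We deduce that
$$h^0(Z,L)=n+2-s,\qquad L^n=2-s+\sum_j\frac1{r_j}.$$
Since $L^n>0$, we have $s\le3$, and $(r_j)$ appears in the table of Example 1.3, after adding entries equal to $1$ if $s=1$. Moreover $L^n\le1$ if $s\ge2$.

**9.3.** *The map $\psi\colon Z\dashrightarrow\mathbb P^{n+1-s}$ given by $|L|$ is dominant. Its base locus has dimension $\beta\le\max(0,s-2)$.*

Suppose that a member of $|L|$ is singular at a general point $x$. Then it contains $Y_x$, and it equals $Y_x$ because $L$ generates the class group. But every member of $|L|$ contains $w_1$, whereas $Y_x\subset Z^\circ$. So no member is singular at $x$. Hence $\psi$ is dominant, with general fibres of dimension $s-1$.

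Suppose that $\beta\ge\max(1,s-1)$. The base locus meets the ample divisor $Y_x$ in dimension at least $\beta-1$. The curves of $V$ joining $x$ to the base locus are contracted by $\psi$. So they sweep out a projective variety $F\subset Z^\circ$ of dimension at least $\beta$, contained in the closure of a general fibre. Hence $\dim F=\beta=s-1$, and $s\ge2$.

The members of $|L|$ through $x$ then intersect properly. Their intersection has a component in $F$, and another one in the base locus. Since $L$ is Cartier on $Z^\circ$, we get $L^n>1$. This contradicts 9.2.

**9.4.** The ring $R=\bigoplus H^0(Z,kL)$ is Gorenstein, with $a$-invariant $-n$. By 9.3, general sections $z_1,\dots,z_{n-1}\in R_1$ form a regular sequence. So $\bar R=R/(z_1,\dots,z_{n-1})$ is Gorenstein of dimension $2$, with $a$-invariant $-1$.

The curve $C=\operatorname{Proj}\bar R$ contains all the $w_j$. It has $L$-degree $L^n$, and $H^1(C,\mathcal O_C)=0$. Consequently every reduced irreducible component $C'$ of $C$ is isomorphic to $\mathbb P^1$.

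Suppose that $w_j\in C'$. A local parameter of $C'$ at $w_j$ lifts to an invariant function on the chart $\mathbb C^n$, which vanishes to order at least $r_j$ at the origin. Its total order on the preimage of $C'$ is exactly $r_j$. So this preimage is a smooth curve. It follows that
$$L\cdot C'\equiv\sum_{w_j\in C'}\frac1{r_j}\pmod{\mathbb Z}.$$

*We claim that $C$ is integral.* If $s=3$, the congruence gives $L\cdot C'\ge\sum_j1/r_j-1=L^n$, whichever singular points $C'$ contains. If $s=2$, then $C$ is the closure of a general fibre of $\psi$. Its components are permuted transitively by monodromy, so each of them contains $w_1$ and $w_2$. Again $L\cdot C'\ge L^n$. In both cases $C$ is irreducible and generically reduced. If $s=1$, the same holds by Bertini's theorem. Since $\bar R$ is Cohen–Macaulay, the claim follows.

**9.5.** By 9.4, $\operatorname{Spec}\bar R$ is smooth outside the vertex, so $\bar R$ is normal. By adjunction, $\bar R$ is the anticanonical ring of the orbifold line with points of orders $r_1,\dots,r_s$. This is the graded ring $\mathbb C[u_1,u_2,u_3]/(P_0)$ of Example 1.3; see [Pin77].

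So $R$ is generated by the $z_i$ and by lifts of $u_1,u_2,u_3$. There is a single relation $P$, and it reduces to $P_0$. Finally, $\operatorname{Spec}R$ is smooth outside the vertex by Proposition 8.4. $\square$

*Proof of Proposition 1.4.* **9.6.** Let $\hat x$ be a general point of the affine cone $\{P=0\}\subset\mathbb C^{n+2}$. Let $B$ be the scheme of polynomial maps $f$ from $\mathbb C$ to this cone, such that $f(0)=\hat x$ and each coordinate has degree at most its weight. It is a cone in $\mathbb C^{d+n}$, defined by $d$ equations of weights $1,\dots,d$.

*We claim that every non-constant $f\in B$ defines a curve of degree one in the smooth locus of $Z$.*

Otherwise, after a reparametrization, the homogenized value $f(\infty)$ is zero or lies over a singular point. In both cases $z\circ f$ is constant. Since $\hat x$ is general, the smooth surface $S=\{z=z(\hat x)\}$ in the cone is dominated by a one-parameter family $f_s$ of such maps.

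The closure of $S$ in $\mathbb P(a_1,a_2,a_3,1)$ has orbifold coordinates $(\sigma,\zeta)$ near its boundary $\{\sigma=0\}$. The residue $2$-form $\theta$ on $S$ has weight $a_1+a_2+a_3-d=1$. So it is a unit times $\sigma^{-2}d\sigma\wedge d\zeta$.

As $t\to\infty$ along $f_s$, the coordinate $\sigma$ has order $t^{-\gamma}$ for some $0<\gamma\le1$. By our assumption, either $\gamma<1$, or the limit of $\zeta$ does not depend on $s$. In both cases, the polynomial $\theta(\partial_tf_s,\partial_sf_s)$ tends to $0$ as $t\to\infty$. It therefore vanishes identically. This is impossible, because the family dominates $S$.

**9.7.** The curves of 9.6 pass through a general point, so they are free. Hence they are parametrized by a smooth weighted complete intersection $\mathbb P(B)$ of dimension $n-2\ge1$, which is connected and proper.

For general $x$, these curves avoid any given finite set, by the dimension count of 2.1. So they define a locally unsplit dominating family on $X$, of anticanonical degree $n$, with $V_x\cong\mathbb P(B)$.

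The tangent map is a finite birational morphism onto $\mathcal C_x$ [Keb02], [HM04]. It is given by coordinates of weight one. Thus $\deg\mathcal C_x$ is the product of the weights of the equations divided by the product of the weights of the variables, namely $d!/(a_1!\,a_2!\,a_3!)$. $\square$
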